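\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\CZ}{\C/\Z}
\newcommand{\h}{\mathbf{h}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{compl}[equation]{Complement}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}

\title{Horn maps and shift equivalence of immediate parabolic basins}
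\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

Chéritat and Le Meur proved that the horn map of $f_1$ factors through that of $f_2$, at both ends of the cylinder, exactly when $f_1$ is locally semi-conjugate to $f_2$ on the immediate parabolic basins. They asked when such a semi-conjugacy can be made global.
Let $f_1$ be of finite type (for instance rational), or proper on its immediate basin, whatever the connectivity of this basin, and let $f_2$ be arbitrary. We show that a holomorphic factorization at a single end forces the two maps to be \emph{shift equivalent} on their whole immediate basins: there are semi-conjugacies in both directions whose compositions are iterates. The same holds for many pairs of meromorphic functions with infinitely many singular values.
In the proper case, the horn map therefore determines the dynamics on the immediate basin up to finitely many choices, and uniquely if the degree is prime.
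In the other direction, we construct branched self-coverings of a slit plane that are analytically conjugate near their parabolic points but admit no global semi-conjugacy.

\tableofcontents

\section{Introduction}

\subsection{Known results}

By a \emph{parabolic map} we mean a holomorphic map $f$ from an open subset of $\Ch$ to $\Ch$, with
\[ f(z)=z+az^{r+1}+\cdots,\qquad a\ne0,\quad r\ge1, \]
at $0$, together with one of its $r$ attracting axes. Other roots of unity are reduced to the multiplier $1$ by passing to an iterate. We write $B$ for the immediate basin of the chosen axis and assume that it is hyperbolic. This is automatic for maps with domain and range in $\C$, for rational maps of degree at least $2$ and for transcendental meromorphic functions.

Let $\Phi:B\to\C$ be the attracting Fatou coordinate. Let $\h^\pm:\Dd^\pm\to\CZ$ be the two horn maps, each taken on the component of its domain that surrounds the end $\pm i\infty$; see Section~\ref{ss:fatou}. The germs of the horn maps at the ends are the Écalle--Voronin invariants. We are interested in the maps $\h^\pm$ themselves, up to a change of variable in the source and a translation $T_\sigma:w\mapsto w+\sigma$ in the target.

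Let $f_1,f_2$ be parabolic maps. A \emph{global semi-conjugacy} is a holomorphic map $\phi:B_1\to B_2$ with $\phi\circ f_1=f_2\circ\phi$. For a neighborhood $U$ of $0$, let $U^0$ be the component of $U\cap B_1$ containing a germ of the attracting axis. Following \cite{CL}, a \emph{local semi-conjugacy} is a holomorphic map $\phi:U^0\to B_2$ such that $\phi(f_1(z))=f_2(\phi(z))$ whenever $z,f_1(z)\in U^0$. In both cases $\Phi_2\circ\phi-\Phi_1$ is a constant (Lemma~\ref{l:phase}), which we call the \emph{phase} of $\phi$. A \emph{local pseudo-conjugacy} is a pair of local semi-conjugacies, in opposite directions, whose phases add up to an integer.

Lanford and Yampolsky \cite{LY} showed that a conjugacy between immediate basins which is bicontinuous at the parabolic points makes the horn maps equivalent as coverings. Chéritat and Le Meur turned this into an equivalence. They prove it for $r=1$ and indicate how to adapt it to several petals.

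\begin{theorem}[\cite{CL}]\label{t:CL}
There is a local semi-conjugacy from $f_1$ to $f_2$ if and only if there are $\sigma\in\CZ$ and, for both signs, holomorphic maps $\psi^\pm:\Dd_1^\pm\to\Dd_2^\pm$ such that
\begin{equation}\label{e:horn}
\h_2^\pm\circ\psi^\pm=T_\sigma\circ\h_1^\pm .
\end{equation}
There is a local pseudo-conjugacy if and only if this holds with biholomorphisms $\psi^\pm$.
\end{theorem}

They ask \cite[\S1.2]{CL} whether, for a local semi-conjugacy $\phi$, some $f_2^m\circ\phi$ extends to $B_1$. They observe that this fails for certain restrictions of a translation, and suggest that it may hold when the basins are simply connected and the maps are proper on them. Under these last two hypotheses, Morris \cite{Mo} had obtained such an extension for a conjugacy defined on a full neighborhood of $0$ (we quote his result from \cite{CL}).

Related extension results are due to Buff and Epstein \cite{BE2} at repelling points, to Inou and Mukherjee \cite{IM} and Lomonaco and Mukherjee \cite{LM} for parabolic germs of unicritical polynomials and antipolynomials, and to Eliad \cite{El} for germs commuting with a parabolic map.

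\subsection{First statement: shift equivalence}

We borrow the following term from symbolic dynamics \cite{Wi}.

\begin{definition}
A \emph{shift equivalence} of \emph{lag} $n\ge0$ is a pair of global semi-conjugacies $\phi:B_1\to B_2$ and $\phi':B_2\to B_1$ such that $\phi'\circ\phi=f_1^n$ and $\phi\circ\phi'=f_2^n$.
\end{definition}

A conjugacy is a shift equivalence of lag $0$, and every shift equivalence restricts to a local pseudo-conjugacy.

\begin{definition}\label{d:tame}
A parabolic map $f$ is \emph{singularly finite} if $B$ has no isolated boundary point and there is a finite set $S\subset\Ch$ such that $f:B\to B$ is a covering over $B\setminus S$. It is \emph{tame} if $S$ can be chosen so that, in addition, every loop of $B\setminus S$ that is contractible in $\Ch\setminus S$ has only closed lifts under $f:B\to B$.
\end{definition}

The condition on boundary points serves to discard maps whose domain has been punctured artificially. Recall that $f$ is of \emph{finite type} \cite{Ep} if it is a covering over the complement of a finite subset of $\Ch$ and has no removable isolated singularity. This class contains the rational maps and the meromorphic functions with finitely many singular values, and it is stable under parabolic renormalization.

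\begin{proposition}\label{p:tame}
A parabolic map $f$ is tame in each of the following cases:
\begin{enumerate}[label=(\alph*),nosep]
\item $f$ is of finite type;
\item $f:B\to B$ is proper;
\item $B$ is simply connected and $f:B\to B$ has finitely many singular values.
\end{enumerate}
\end{proposition}

In cases (a) and (b) the basin may be infinitely connected, and in cases (a) and (c) the degree may be infinite. Our main result is the following.

\begin{theorem}\label{t:main}
Let $f_1,f_2$ be parabolic maps satisfying one of these hypotheses:
\begin{enumerate}[label=(H\arabic*),nosep]
\item $f_1$ is tame and $f_2$ is arbitrary;
\item both maps are singularly finite;
\item both maps are meromorphic in $\C$ and, for $i=1,2$, the map $f_i:B_i\to B_i$ has at least three critical or precritical points and only finitely many critical values in each grand orbit.
\end{enumerate}
Then for each $\sigma\in\CZ$ the following are equivalent:
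\begin{enumerate}[label=(\roman*),nosep]
\item for at least one sign, there is a holomorphic map $\psi^\pm:\Dd_1^\pm\to\Dd_2^\pm$ satisfying \eqref{e:horn};
\item for both signs, there is a biholomorphism $\psi^\pm:\Dd_1^\pm\to\Dd_2^\pm$ satisfying \eqref{e:horn};
\item there is a local semi-conjugacy from $f_1$ to $f_2$ with phase $\sigma$ modulo $\Z$;
\item there is a global semi-conjugacy from $f_1$ to $f_2$ with phase $\sigma$ modulo $\Z$;
\item there is a shift equivalence $(\phi,\phi')$ in which $\phi$ has phase $\sigma$ modulo $\Z$.
\end{enumerate}
Moreover, every map $\psi^\pm$ as in (i) is a biholomorphism, and for every local semi-conjugacy $\phi$ some $f_2^m\circ\phi$ extends to a global one. Under (H1), the lag in (v) can be chosen to depend on $f_1$ only.
\end{theorem}

For these maps the two halves of Theorem~\ref{t:CL} thus merge into one, a single end of the cylinder suffices, and the local relations become global. In particular the question of \cite{CL} has a positive answer for proper $f_1$, without simple connectivity and without any assumption on $f_2$. Hypothesis (H3) places no restriction on asymptotic values, and allows the singular values to accumulate on $\partial B_i$.

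\subsection{Second statement: basins with a given horn map}

For proper maps we obtain a converse to the theorem of Lanford and Yampolsky.

\begin{compl}\label{c:proper}
Let $f_1:B_1\to B_1$ be proper of degree $d$. Consider all parabolic maps $f_2$ for which (i) holds for some $\sigma$.
\begin{enumerate}[label=(\alph*),nosep]
\item Each $f_2:B_2\to B_2$ is proper of degree $d$, and these maps fall into finitely many conformal conjugacy classes.
\item If the monodromy group of $f_1:B_1\to B_1$ is primitive, for instance if $d$ is prime, they are exactly the maps conjugate to $f_1$ on the immediate basins.
\end{enumerate}
\end{compl}

This may be compared with Pakovich's finiteness theorem \cite{Pa} for the rational maps obtained from a given one by repeatedly replacing $v\circ u$ with $u\circ v$.

\subsection{Examples}

Shift equivalence cannot be replaced by conjugacy in Theorem~\ref{t:main}. Take $u=z+z^2$, $v=z+2z^2$, $f_1=v\circ u$ and $f_2=u\circ v$. Then $(u,v)$ is a shift equivalence of lag $1$. The immediate basin of $f_1=2(z+\frac12)^4-\frac18$ contains its critical point, of local degree $4$, whereas the finite critical points of $f_2$ are simple. So the two maps are not conjugate on their immediate basins.

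The hypotheses cannot be omitted either. In \cite[\S6.4]{CL} the authors expect a counterexample to the extension property which is not an artificial restriction of a simpler map. The next theorem provides a family of them.

\begin{theorem}\label{t:ex}
There are parabolic maps $f_k$, $k\ge1$, with $r=1$ and immediate basin $B=\C\setminus[0,+\infty)$, such that:
\begin{enumerate}[label=(\alph*),nosep]
\item $f_k:B\to B$ is a branched covering with local degrees at most $2$. Its critical values form a closed discrete subset of $B$, contained in one grand orbit. No analytic extension of $f_k$ has a larger immediate basin.
\item Any two of the $f_k$ are analytically conjugate near $0$ by a map preserving $B$. In particular they are locally pseudo-conjugate, and their horn maps satisfy \eqref{e:horn} with biholomorphisms.
\item For $k\ne l$ there is no global semi-conjugacy from $f_k$ to $f_l$.
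\end{enumerate}
\end{theorem}

These maps are not meromorphic in the plane, and we leave one case open.

\begin{question}
Does Theorem~\ref{t:main} hold for all pairs of meromorphic functions on $\C$?
\end{question}

\subsection{Structure of the paper}

Section~\ref{s:theory} collects what we need about Fatou coordinates and coverings. Section~\ref{s:first} proves Proposition~\ref{p:tame} and converts conditions (i) and (iii) into a single object, which we call an intertwiner. Section~\ref{s:aux} contains two auxiliary results: a connectedness property of the repelling parametrization of a tame map, and a Picard type property. In Section~\ref{s:proof} we use an intertwiner to build a semi-conjugacy in each direction, and prove Theorem~\ref{t:main} and Complement~\ref{c:proper}. Section~\ref{s:ex} proves Theorem~\ref{t:ex}.

Lemmas~\ref{l:lift}, \ref{l:phase} and \ref{l:psi} adapt arguments of \cite{CL}, and Lemma~\ref{l:cov} is a version of the covering properties found in \cite{Ep,BE1}. We include their proofs in order to cover any number of petals.

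\section{Parabolic point theory}\label{s:theory}

\subsection{Fatou coordinates and horn maps}\label{ss:fatou}

Put $T(w)=w+1$ and $R_x=\{\Re w>x\}$. A \emph{section} of a holomorphic map $F$ is a holomorphic map $s$, defined on a domain, with $F\circ s=\mathrm{id}$. Two sections on the same domain whose images meet are equal. The following facts are classical; see \cite[\S10]{Mi}, \cite{LY} and \cite[\S2]{CL}.

\begin{enumerate}[label=(F\arabic*)]
\item We have $\Phi\circ f=\Phi+1$ on $B$, and $\Phi(z)=\Phi(z')$ if and only if $f^n(z)=f^n(z')$ for some $n$. There is $c\neq0$ such that $f^n(z)\sim cn^{-1/r}$ for all $z\in B$, and $\Phi(z)\sim(c/z)^r$ as $z\to0$ with $|\arg(z/c)|\le\pi/(2r)$.
\item For all large $x$, the map $\Phi$ has a section $\iota$ on $Q_x=R_x\cup\{|\Im w|>x\}$, with $\iota\circ T=f\circ\iota$ and $\iota(w)\to0$ as $w\to\infty$. Every compact subset of $B$ is sent into the petal $\iota(R_x)$ by all large iterates of $f$.
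\item Each of the two repelling axes adjacent to the chosen axis (they coincide if $r=1$) has a parametrization $\Psi^\pm$. It maps a left half-plane injectively onto a repelling petal, with $\Psi^\pm(w)\sim c^\pm(-w)^{-1/r}$ there and $c^\pm\ne0$. It is extended as far as the relation $\Psi^\pm\circ T=f\circ\Psi^\pm$ allows.
\item If $\pm\Im w$ is large, then $\Psi^\pm(w)\in B$, and $h^\pm=\Phi\circ\Psi^\pm$ satisfies $\Psi^\pm(w)=\iota(h^\pm(w))$. The difference $h^\pm(w)-w$ has a finite limit as $\Im w\to\pm\infty$.
\end{enumerate}

Let $L^\pm$ be the component of $(\Psi^\pm)^{-1}(B)$ containing the points with $\pm\Im w$ large. Then $T(L^\pm)=L^\pm$, and $h^\pm:L^\pm\to\C$ commutes with $T$. Its quotient is the horn map $\h^\pm$, defined on $\Dd^\pm=L^\pm/\Z$. We usually fix a sign and omit it. Preimages under $f$ are taken in $B$, and preimages under $\Psi$ in $L$.

Since $B$ is hyperbolic, there is no nonconstant holomorphic map $\C\to B$. This has two consequences. First, $L\ne\C$. Second, there is a least real number $\mu$ such that the restriction of $\iota$ to a right half-plane extends to a holomorphic map $R_\mu\to B$. This extension, still written $\iota$, is a section of $\Phi$. We put $P=\iota(R_\mu)$.

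\subsection{Coverings and descent}

Let $F:X\to Y$ be a nonconstant holomorphic map between domains of $\Ch$. It is a \emph{covering over} an open set $O\subset Y$ if every point of $O$ has a connected neighborhood $\Delta$ such that each point of $F^{-1}(\Delta)$ lies on a section defined on $\Delta$. The same then holds for every simply connected domain $\Delta\subset O$. If $O$ is connected and meets $F(X)$, then $O\subset F(X)$.

\begin{lemma}\label{l:factor}
If $G\circ F$ is a covering over $O$, then $F$ is a covering over $G^{-1}(O)$.
\end{lemma}
\begin{proof}
Let $\Delta\subset O$ be a disk, $\Delta'$ a component of $G^{-1}(\Delta)$ and $x\in F^{-1}(\Delta')$. Let $s$ be the section of $G\circ F$ on $\Delta$ through $x$. Then $s\circ G\circ F=\mathrm{id}$ near $x$. Hence $F\circ s\circ G=\mathrm{id}$ near $F(x)$, and so on $\Delta'$. Thus $s\circ G$ is a section of $F$ on $\Delta'$ through $x$.
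\end{proof}

We say that $F$ has the \emph{continuation property} if, for every nonempty open set $Y_0\subset Y$, any two germs of sections at the same point can be continued, as sections, along a common path ending in $Y_0$. A covering over the complement of a closed discrete set has this property.

\begin{lemma}[Descent]\label{l:descent}
Let $F$ have the continuation property and let $G:X\to\Ch$ be holomorphic. Suppose that $G=G_0\circ F$ on $F^{-1}(Y_0)$, for some nonempty open set $Y_0\subset Y$ and some map $G_0$ on $Y_0$. Then $G=\widehat G\circ F$ for a holomorphic map $\widehat G$ on $F(X)$.
\end{lemma}
\begin{proof}
Let $F(x)=F(x')$. If neither point is critical, continue the sections $s,s'$ through $x,x'$ to $Y_0$. There $G\circ s=G\circ s'$, so $G(x)=G(x')$ by the identity theorem. Since $F$ is open, any pair with $F(x)=F(x')$ is a limit of such noncritical pairs. Hence $\widehat G$ is well defined. Locally $F$ has the form $z\mapsto z^e$, so $\widehat G$ is holomorphic.
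\end{proof}

\subsection{Lifting backward orbits}

\begin{lemma}\label{l:lift}
Let $X$ be a domain and let $g_n:X\to B$, $n\ge0$, be holomorphic maps with $f\circ g_{n+1}=g_n$. Suppose that $g_n(x_0)=\Psi(w_0-n)$ for all $n$, for some $x_0\in X$ and $w_0\in L$. Then there is a holomorphic map $s:X\to L$ with $s(x_0)=w_0$ and $g_n(x)=\Psi(s(x)-n)$ for all $x$ and $n$.
\end{lemma}
\begin{proof}
The family $(g_n)$ is normal and $g_n(x_0)\to0\notin B$. By Hurwitz's theorem, $g_n\to0$ locally uniformly. Let $X'\Subset X$ be a domain containing $x_0$. For large $n$, the map $g_{n+1}$ is obtained on $\ov{X'}$ by composing $g_n$ with the local inverse of $f$ at $0$. By the flower theorem, each sequence $g_n(x)$ tends to $0$ along a repelling axis. This axis is locally constant in $x$, so it is the axis of $\Psi$.

By compactness, for large $n$ the set $g_n(X')$ lies in the repelling petal of (F3), on which $\Psi$ has an inverse. The map $s=\Psi^{-1}\circ g_n+n$ does not depend on large $n$ and satisfies the required identities on $X'$. Its image is connected, contains $w_0$ and is sent into $B$ by $\Psi$, so it lies in $L$. Now let $X'$ exhaust $X$.
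\end{proof}

\begin{lemma}\label{l:cov}
Suppose that $f:B\to B$ is a covering over $B\setminus S_0$, with $S_0\subset B$ finite. Put $\Pp=\bigcup_{n\ge0}f^n(S_0)$, a closed discrete subset of $B$. Then $\Psi:L\to B$ is a covering over $B\setminus\Pp$, and $\Phi$ is a covering over the complement of $\{\Phi(v)-n: v\in S_0,\ n\ge1\}$.
\end{lemma}
\begin{proof}
Let $\Delta\subset B\setminus\Pp$ be a disk and let $\Psi(w_0)\in\Delta$. Pulling back step by step gives sections $g_n$ of $f^n$ on $\Delta$ through the points $\Psi(w_0-n)$. Lemma~\ref{l:lift} gives a section of $\Psi$ on $\Delta$ through $w_0$.

Now let $\Delta\subset\C$ be a disk avoiding the second set, and let $\Phi(z)\in\Delta$. Take $n$ with $\Delta+n\subset R_\mu$ and $f^n(z)\in P$. The simply connected domain $\iota(\Delta+n)$ avoids $S_0,f(S_0),\dots,f^{n-1}(S_0)$. So $f^n$ has a section $g$ on it through $z$, and $g\circ\iota\circ T^n$ is a section of $\Phi$ on $\Delta$ through $z$.
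\end{proof}

\section{Tameness, intertwiners and first consequences}\label{s:first}

\subsection{Which maps are tame}

\begin{lemma}\label{l:punct}
If $f:B\to B$ is proper, or if $f$ has no removable isolated singularity, then $B$ has no isolated boundary point.
\end{lemma}
\begin{proof}
Let $p$ be such a point, and $\Delta$ a small closed disk around it. By Picard's theorem, each $f^n|_B$ extends meromorphically to $p$. For large $n$ we have $f^n(\partial\Delta)\subset P$. The number of preimages in $\Delta$ is then constant on the connected set $\Ch\setminus P$. It is zero, because $f^n(\Delta)$ contains at most one point outside $B$. So $f^n(p)\in B$.

Take the least $n\ge1$ with this property. Then $q=f^{n-1}(p)$ is an isolated boundary point of $B$, and $f|_B$ extends to $q$ with a value in $B$. This is impossible if $f|_B$ is proper. If $f$ has no removable singularity, then $f$ is defined at $q$, and so $q\in B$, which is also impossible.
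\end{proof}

A \emph{region} will be a compact connected subset of $\Ch$ bounded by finitely many disjoint smooth Jordan curves. Its \emph{holes} are its complementary disks. Every domain is exhausted by regions, each contained in the interior of the next.

\begin{proof}[Proof of Proposition~\ref{p:tame}]
There is no isolated boundary point, by Lemma~\ref{l:punct} in cases (a) and (b), and trivially in case (c).

(a) Take for $S$ the set of singular values of $f$. The basin $B$ is a component of the full preimage of $B$, so $f:B\to B$ is a covering over $B\setminus S$. The condition on loops follows from homotopy lifting.

(c) Take for $S$ the singular values in $B$ together with $0$. The inclusion $B\setminus S\to\Ch\setminus S$ induces an isomorphism of fundamental groups, and homotopy lifting applies again.

(b) Let $d$ be the degree. Exhaust $B$ by regions $Y_j$ whose boundaries avoid the critical values. We may assume that $Y_0$ contains the image of a path passing through all points of a fiber over $Y_0$. Then every $f^{-1}(Y_j)$ is connected. Call a hole of $Y_j$ \emph{active} if its boundary has nontrivial monodromy.

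Capping the boundary curves of $f^{-1}(Y_j)$ and $Y_j$ with disks gives a branched covering of spheres of degree $d$. By the Riemann--Hurwitz formula, the number of critical values in $Y_j$ plus the number of active holes is at most $2d-2$. So there are finitely many critical values, and we may assume that all lie in $Y_0$.

The boundary of a hole of $Y_j$ is then a product of conjugates of the boundaries of the holes of $Y_{j+1}$ inside it. Hence every active hole contains an active hole of $Y_{j+1}$, and for large $j$ it contains exactly one. The active holes thus form finitely many nested sequences. Let $S$ consist of the critical values and of one point in the intersection of each sequence.

For large $j$, each active hole contains exactly one point of $S$ and the other holes contain none. The kernel of $\pi_1(Y_j\setminus S)\to\pi_1(\Ch\setminus S)$ is therefore normally generated by the boundaries of the inactive holes, and has trivial monodromy. Since every loop of $B$ lies in some $Y_j$, the map is tame.
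\end{proof}

\subsection{Phases}

\begin{lemma}\label{l:phase}
Let $\phi$ be a local or global semi-conjugacy from $f_1$ to $f_2$. There is $\tau\in\C$ such that $\Phi_2\circ\phi=\Phi_1+\tau$, and $\phi(\iota_1(w))=\iota_2(w+\tau)$ on $Q_x$ for large $x$.
\end{lemma}
\begin{proof}
For large $x$ the map $u=\phi\circ\iota_1$ is defined on $Q_x$ and satisfies $u\circ T=f_2\circ u$. So $\Phi_2(u(w))-w$ extends to a $1$-periodic entire function $G$. Let $r$ and $c$ be the constants of (F1) for $f_2$.

Choose $p\in\partial L_2\cap\C$. For large $n$, the point $q_n=\Psi_2(p-n)$ is defined and is not in $B_2$. The maps $u_n(\zeta)=n^{1/r}u(n\zeta)$ on $R_{1/2}$ omit the values $0$, $n^{1/r}q_n$ and $n^{1/r}q_{2n}$, which have three distinct limits by (F3). So they form a normal family. Since $u(j)\sim cj^{-1/r}$ along the integers, every limit map equals $c\zeta^{-1/r}$ for real $\zeta$, hence on $R_{1/2}$.

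By (F1), $\Phi_2(u(n\zeta))\sim n\zeta$ uniformly for $|\zeta-1|\le1/4$. By periodicity, $G=o(n)$ on $\{|w|\le n/4\}$. So $G$ is a constant $\tau$. Near a large integer we have $u(w)\in P_2$, hence $u(w)=\iota_2(w+\tau)$. The identity theorem gives both claims.
\end{proof}

In particular a semi-conjugacy on a given domain is determined by its phase. Phases add under composition, and $f^n$ has phase $n$. Hence:
\begin{equation}\label{e:sum}
\begin{gathered}
\text{two global semi-conjugacies in opposite directions, whose phases}\\
\text{add up to an integer $n\ge0$, form a shift equivalence of lag $n$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{l:psi}
Let $\phi$ be a global semi-conjugacy of phase $\tau$. For each sign there is a holomorphic map $\wt\psi_\phi:L_1\to L_2$ such that
\begin{equation}\label{e:psi}
\Psi_2(\wt\psi_\phi(w)-k)=\phi(\Psi_1(w-k))\qquad(w\in L_1,\ k\ge0).
\end{equation}
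It commutes with $T$ and satisfies $h_2\circ\wt\psi_\phi=h_1+\tau$. If $\phi$ is a member of a shift equivalence, $\wt\psi_\phi$ is a biholomorphism.
\end{lemma}
\begin{proof}
By (F4), we can choose $x_0$ and $w_0$ close to the relevant end with $h_2(w_0)=h_1(x_0)+\tau$. By (F4) and Lemma~\ref{l:phase},
\[ \phi(\Psi_1(x_0-k))=\iota_2(h_1(x_0)+\tau-k)=\Psi_2(w_0-k). \]
Lemma~\ref{l:lift}, applied to $g_k=\phi\circ\Psi_1\circ T^{-k}$, gives $\wt\psi_\phi$. Applying $\Phi_2$ to \eqref{e:psi} gives the relation between $h_1$ and $h_2$.

Since $\Psi_2$ is injective on a left half-plane, the equations \eqref{e:psi} for large $k$ determine $\wt\psi_\phi(w)$. It follows that $\wt\psi_\phi$ commutes with $T$, that $\wt\psi_{\phi'\circ\phi}=\wt\psi_{\phi'}\circ\wt\psi_\phi$, and that $\wt\psi_{f^n}=T^n$. This gives the last claim.
\end{proof}

\subsection{Intertwiners}

\begin{definition}
An \emph{intertwiner} from $f_1$ to $f_2$, of \emph{phase} $\tau\in\C$, is a holomorphic map $\Theta:L_1\to B_2$, for one of the two signs, such that
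\[ \Theta\circ T=f_2\circ\Theta,\qquad \Phi_2\circ\Theta=h_1+\tau . \]
\end{definition}

For every $m\in\Z$, the map $\Theta\circ T^m$ is then an intertwiner of phase $\tau+m$. A global semi-conjugacy $\phi$ gives the intertwiner $\phi\circ\Psi_1$, of the same phase.

\begin{lemma}\label{l:inter}
Each of the conditions (i) and (iii) of Theorem~\ref{t:main} implies that, for every $\tau\in\C$ representing $\sigma$, there is an intertwiner of phase $\tau$.
\end{lemma}
\begin{proof}
Assume (i). For $w\in L_1$, exactly one representative $\wt\psi(w)\in L_2$ of $\psi(w\bmod\Z)$ satisfies $h_2(\wt\psi(w))=h_1(w)+\tau$. The map $\wt\psi$ is holomorphic and commutes with $T$. Take $\Theta=\Psi_2\circ\wt\psi$.

Assume (iii), with $\phi:U^0\to B_2$. Let $X\subset L_1$ be compact and connected, and contain a point $w_0$ close to the relevant end. For large $n$, the connected set $\Psi_1(X-n)$ lies in $U\cap B_1$ and contains $\iota_1(h_1(w_0)-n)\in U^0$. So it lies in $U^0$. The formula $\Theta(w)=f_2^n(\phi(\Psi_1(w-n)))$, for $n$ large, therefore defines an intertwiner with the phase of $\phi$. Compose it with a power of $T$.
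\end{proof}

\section{Connectedness and a Picard type property}\label{s:aux}

\subsection{A connected preimage}

\begin{proposition}\label{p:conn}
Let $f$ be tame, with $S$ as in Definition~\ref{d:tame}, and let $\Pp$ be the forward orbit of $S\cap B$. There are an integer $N\ge0$ and a domain $U\subset B$, containing $\Pp$ and a petal $\iota(R_x)$, such that $\Re\Phi>-N$ on $U$ and $\Psi^{-1}(U)$ is connected, for both signs.
\end{proposition}

The idea is to remove from $B$ a forward invariant set $K$ that hides all of $S$ from the parabolic point. What is left near $0$ lifts univalently to $L$, and the translates of this lift fill $L$.

\begin{proof}
\emph{Step 1: there is a compact set $Y\subset B$ such that $f^{-1}(V)$ is connected for every domain $V$ with $Y\subset V\subset B$.}

Exhaust $B\setminus S$ by regions $Y_j$. The partition of $S$ by the holes of $Y_j$ is independent of $j$ for $j\ge j_0$. Fill in the holes that do not meet $S$. For $j\ge j_0$ the resulting surfaces differ from one another by annuli along the boundary, so the image of $\pi_1(Y_j)$ in $\pi_1(\Ch\setminus S)$ does not depend on $j$. Put $Y=Y_{j_0}$ and fix $y\in Y$. By tameness, every loop of $B\setminus S$ based at $y$ has the same monodromy as a loop of $Y$.

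The monodromy is transitive on $f^{-1}(y)$, because $B\setminus f^{-1}(S)$ is connected. So $f^{-1}(y)$ lies in one component of $f^{-1}(Y)$. By path lifting, $f^{-1}(V\setminus S)$ is connected, and it is dense in $f^{-1}(V)$.

\emph{Step 2: the sets $K$ and $U$.}

Let $E$ be the component of $\Ch\setminus B$ containing $0$. Then $O=\Ch\setminus E$ is a simply connected domain. Each point of $S\setminus(B\cup E)$ is separated from $E$ by a Jordan curve in $B$. Fix a large $x$. Choose a continuum $K_0\subset B$ which contains these curves, $Y$ and $S\cap B$, and which meets $\iota(R_x)$. Put
\[ K=\iota(\ov{R_x})\cup\bigcup_{n\ge0}f^n(K_0). \]
All but finitely many of the sets $f^n(K_0)$ lie in $\iota(R_x)$. So $K$ is connected, $K\cup\{0\}$ is compact, $f(K)\subset K$ and $\Pp\subset K$. Choose an integer $N\ge0$ with $\Re\Phi>-N$ on $K$. Let $U$ be the component of $\{\Re\Phi>-N\}$ containing $K$. By Step~1 and induction, $f^{-n}(U)$ is a domain containing $K$, for every $n\ge0$.

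\emph{Step 3: the outer component.}

Choose $w_0$ such that the half-line $\ell=w_0+(-\infty,0]$ lies in $L$ and $\Re h<-N$ on $\ell$. Then $\Psi(\ell)$ lies in a component $D$ of $O\setminus K$. This component is simply connected, since $K\cup E$ is a continuum. It avoids $S$: indeed $0\in\ov D$, so $D$ lies on the same side as $E$ of each of the chosen curves.

We claim that
\begin{equation}\label{e:uni}
D\cap V\text{ is connected for every domain $V$ with }K\subset V\subset O.
\end{equation}
Let $V^*$ be the union of $V$ and the components of $O\setminus K$ other than $D$. Each of these components has a boundary point in $K$, so $V^*$ is a domain. We have $V^*\cup D=O$ and $V^*\cap D=V\cap D$. As $H_1(O)=0$, the Mayer--Vietoris sequence gives \eqref{e:uni}. In particular $A=D\cap B$ is connected.

\emph{Step 4: $A$ lifts univalently.}

Let $\Lambda$ be the component of $\Psi^{-1}(A)$ containing $\ell$. By Lemma~\ref{l:cov}, $\Psi:\Lambda\to A$ is a covering. The connected set $\Psi(\Lambda-1)$ is mapped into $A$ by $f$, so it avoids $K$. It meets $A$, so it lies in $A$. Hence $\Lambda-1\subset\Lambda$.

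Every loop of $A$ is contractible in $D\subset\Ch\setminus S$. By tameness, $f$ has a section $g$ on $A$ through $\Psi(w_0-1)$. Uniqueness of lifts gives $g(\Psi(w))=\Psi(w-1)$ on $\Lambda$. So if $w,w'\in\Lambda$ and $\Psi(w)=\Psi(w')$, then $\Psi(w-n)=\Psi(w'-n)$ for all $n\ge0$, and $w=w'$ by (F3). Thus $\Psi:\Lambda\to A$ is a biholomorphism.

\emph{Step 5: conclusion.}

Let $\gamma$ be a path in $L$ starting at $w_0$. For large $n$ we have $\Re h<-N$ on $\gamma-n$. Then $\Psi(\gamma-n)$ avoids $K$, and so $\gamma-n\subset\Lambda$. Therefore $L$ is the increasing union of the sets $\Lambda+n$. Since $\Psi\circ T^n=f^n\circ\Psi$, the map $\Psi\circ T^{-n}$ is a homeomorphism
\[ (\Lambda+n)\cap\Psi^{-1}(U)\longrightarrow D\cap f^{-n}(U). \]
The right-hand side is connected by \eqref{e:uni}. So $\Psi^{-1}(U)$ is an increasing union of connected sets.
\end{proof}

\subsection{Intertwiners of meromorphic functions}

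This subsection is only needed for (H3). Let $F$ be meromorphic in a domain $X$ and let $\zeta\in\partial X$. Write $C(\zeta)$ for the set of cluster values of $F$ at $\zeta$, and put
\[ C_\partial(\zeta)=\bigcap_{\varepsilon>0}\ov{\bigcup\{C(\zeta'):\zeta'\in\partial X,\ 0<\operatorname{dist}(\zeta',\zeta)<\varepsilon\}}. \]
We use the Beurling--Kunugui theorem \cite{No}: \emph{if $F$ is nonconstant and $\zeta$ is not isolated in $\partial X$, then $C(\zeta)\setminus C_\partial(\zeta)$ is open, and $F$ omits at most two values in each of its components.}

\begin{lemma}\label{l:picard}
Let $f_1$ be meromorphic in $\C$ and let $\Theta:L_1\to B_2$ be an intertwiner. For every domain $Y\Subset B_2$ and every component $X$ of $\Theta^{-1}(Y)$, the set $Y\setminus\Theta(X)$ has at most two points. Consequently so has $B_2\setminus\Theta(L_1)$. Moreover $\Theta$ has the continuation property.
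\end{lemma}
\begin{proof}
The function $h_1=\Phi_2\circ\Theta-\tau$ is bounded on $X$. Take $k$ so large that $\ov{h_1(X)}+k\subset R_{\mu_1}$ and that $\Psi_1(x+k)\in P_1$ for one point $x\in X$. By the identity theorem, $\Psi_1\circ T^k=\iota_1(h_1+k)$ on $X$. So $\Psi_1(X+k)\Subset B_1$, and every point of $\partial X$ at which $\Psi_1\circ T^k$ is defined belongs to $L_1$. Since $f_1$ is meromorphic in $\C$, the map $\Psi_1$ is defined outside a countable set. Hence the compact set $Z=\partial X\setminus L_1\subset\Ch$ is countable. On $\partial X\setminus Z$ the map $\Theta$ is holomorphic, with values in $\partial Y$.

The set $\Ch\setminus L_1$ has no isolated point. Indeed, $\infty$ is not isolated because $\C\setminus L_1$ is nonempty and $T$-invariant. A finite isolated point $\zeta$ would give an isolated boundary point $\Psi_1(\zeta-n)$ of $B_1$, for large $n$, against Lemma~\ref{l:punct}. So no point of $Z$ is isolated in $\partial X$.

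Let $Z'\subset Z$ be the set of points at which $\Theta|_X$ has a cluster value in $Y$. If $Z'$ is empty, then $\Theta:X\to Y$ is proper, hence onto. Otherwise the countable compact set $\ov{Z'}$ has an isolated point $\zeta$, which belongs to $Z'$. Then $C_\partial(\zeta)$ avoids $Y$. So $C(\zeta)\cap Y$ is nonempty, closed in $Y$ and, by the Beurling--Kunugui theorem, open. Thus $Y$ lies in a component of $C(\zeta)\setminus C_\partial(\zeta)$, and at most two of its points are omitted. Letting $Y$ exhaust $B_2$ gives the second claim.

The last claim is a variant of Gross's star theorem. Let $s$ be a germ of section at $y\in Y$, and let $X$ be the component containing $s(y)$. As $X$ carries a bounded nonconstant holomorphic function, Brownian motion started at $s(y)$ almost surely leaves $X$ in finite time. It almost surely avoids the countable set formed by $Z$ and the critical points of $\Theta$. By conformal invariance \cite[\S7.2]{MP}, its image under $\Theta$ is a time change of Brownian motion started at $y$ and stopped on $\partial Y$.

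So $s$ continues along almost every Brownian path from $y$, until the path leaves $Y$. The same holds for two germs at once. Given a nonempty open set $Y_0\subset B_2$, choose $Y$ containing $y$ and meeting $Y_0$. With positive probability the path enters $Y_0$ before leaving $Y$.
\end{proof}

\section{Proof of Theorem~\ref{t:main} and Complement~\ref{c:proper}}\label{s:proof}

\subsection{The direct semi-conjugacy}

\begin{proposition}\label{p:fwd}
Let $f_1$ be tame, with $N$ as in Proposition~\ref{p:conn}. Let $\Theta$ be an intertwiner from $f_1$ to $f_2$ whose phase satisfies $\Re\tau\ge N+\mu_2$. Then $\Theta=\phi\circ\Psi_1$ for a global semi-conjugacy $\phi$ of phase $\tau$.
\end{proposition}
\begin{proof}
Let $U$ and $\Pp$ be as in Proposition~\ref{p:conn}. The map $\phi_0=\iota_2(\Phi_1+\tau)$ is defined on $U$. Fix $w\in L_1$. For large $k$ we have $\Psi_1(w+k)\in U$ and $\Theta(w+k)\in P_2$. Near $w+k$ we then have
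\[ \Theta=\iota_2\circ\Phi_2\circ\Theta=\iota_2(h_1+\tau)=\phi_0\circ\Psi_1 . \]
Since $\Psi_1^{-1}(U)$ is connected, $\Theta=\phi_0\circ\Psi_1$ on all of it.

By Lemmas~\ref{l:cov} and \ref{l:descent}, $\Theta=\phi\circ\Psi_1$ for a holomorphic map $\phi$ on $\Psi_1(L_1)\supset B_1\setminus\Pp$. It agrees with $\phi_0$ where both are defined, and $\Pp\subset U$, so it extends to a map $B_1\to B_2$. Finally $\phi\circ f_1\circ\Psi_1=\Theta\circ T=f_2\circ\phi\circ\Psi_1$, so $\phi$ is a semi-conjugacy.
\end{proof}

\subsection{The reverse semi-conjugacy}

When $f_1$ is singularly finite, we use Lemma~\ref{l:cov} with $S_0=S\cap B_1$. Only finitely many points of $\Pp$ lie outside $P_1$. Fix an integer $M\ge\max(\mu_1,0)$ such that $\Re\Phi_1\le M$ on $S_0$ and on $\Pp\setminus P_1$. Then
\begin{equation}\label{e:M}
\Phi_1\text{ is a covering over }R_M,\qquad \Pp\cap\Phi_1^{-1}(R_M)\subset\iota_1(R_M).
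\end{equation}

\begin{proposition}\label{p:bwd}
Let $\Theta$ be an intertwiner from $f_1$ to $f_2$ of phase $\tau$. Suppose that $f_1$ is singularly finite, or that (H3) holds. For every large integer $n$ there is a global semi-conjugacy $\phi':B_2\to B_1$, of phase $n-\tau$, such that
\[ \phi'\circ\Theta=\Psi_1\circ T^n . \]
If $f_1$ is singularly finite, any integer $n>M+\Re\tau-\mu_2$ will do.
\end{proposition}
\begin{proof}
We show in each case that $\Theta$ has the continuation property, that $B_2\setminus\Theta(L_1)$ is discrete and closed in $B_2$, and that
\begin{equation}\label{e:key}
\Psi_1\circ T^n=\iota_1(\Phi_2-\tau+n)\circ\Theta\quad\text{on }\Theta^{-1}(Y)
\end{equation}
for some nonempty open set $Y\subset B_2$.

\emph{The singularly finite case.} By Lemma~\ref{l:cov}, $h_1$ is a covering over the complement of the closed discrete set $\Phi_1(S_0)+\Z$. By Lemma~\ref{l:factor}, $\Theta$ is a covering over the complement of a closed discrete subset of $B_2$. This gives the first two claims.

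Take $Y=P_2$, let $\Theta(x)\in P_2$ and put $z=\Psi_1(x+n)$. Then $\Phi_1(z)=\Phi_2(\Theta(x))-\tau+n$ belongs to $R_M$. By \eqref{e:M}, $\Phi_1$ has a section $\alpha$ on $R_M$ through $z$. To prove \eqref{e:key} we must show that $\alpha=\iota_1$.

Suppose not. Then $\alpha(R_M)$ is disjoint from $\iota_1(R_M)$, hence from $\Pp$ by \eqref{e:M}. It is simply connected, so $\Psi_1$ has a section $s$ on it with $s(z)=x+n$. The map
\[ w\longmapsto\Theta\big(s(\alpha(w-\tau+n))-n\big) \]
is a section of $\Phi_2$ on $R_{M+\Re\tau-n}$ through $\Theta(x)\in P_2$. It therefore extends $\iota_2$ to a half-plane strictly larger than $R_{\mu_2}$. This contradicts the definition of $\mu_2$.

\emph{The case (H3).} The first two claims are in Lemma~\ref{l:picard}. Critical and precritical points of $f_2$ are critical points of $\Phi_2$. Choose three of them, $c_1,c_2,c_3$, and a domain $Y\Subset B_2$ containing them.

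Let $\Theta(x)=c_j$. Then $x$ is a critical point of $h_1$. Write
\[ h_1=\Phi_1\circ f_1^{2k}\circ\Psi_1\circ T^{-k}-k. \]
For large $k$, the map $\Psi_1$ is locally injective at $x-k$, and $\Phi_1$ is locally injective at $\Psi_1(x+k)$. So for some $l\in\Z$ the point $v=\Psi_1(x+l)$ is a critical value of $f_1:B_1\to B_1$. It satisfies
\[ \Phi_1(v)=\Phi_2(c_j)-\tau+l . \]
By (F1), $v$ lies in one of three fixed grand orbits, and $l$ is determined by $v$ and $j$. By (H3) there are thus only finitely many possible pairs $(v,l)$.

Hence, for all large $n$, we have $\Psi_1(x+n)\in P_1$ for \emph{every} $x\in\Theta^{-1}(\{c_1,c_2,c_3\})$. Take $n$ also so large that $\Phi_2(Y)-\tau+n\subset R_{\mu_1}$. Then \eqref{e:key} holds near each such $x$. By Lemma~\ref{l:picard}, every component of $\Theta^{-1}(Y)$ contains such a point, so \eqref{e:key} holds.

\emph{Conclusion.} Lemma~\ref{l:descent} gives a nonconstant holomorphic map $\phi':\Theta(L_1)\to B_1$ with $\phi'\circ\Theta=\Psi_1\circ T^n$. By Picard's theorem it extends meromorphically to $B_2$. The new values lie in $B_1$, because the extension is open and $B_1$ has no isolated boundary point (by Lemma~\ref{l:punct} under (H3)). Finally $\phi'\circ f_2\circ\Theta=\Psi_1\circ T^{n+1}=f_1\circ\phi'\circ\Theta$, so $\phi'$ is a semi-conjugacy. Its phase is read from \eqref{e:key}.
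\end{proof}

\subsection{End of the proof of Theorem~\ref{t:main}}

The implications (v)$\Rightarrow$(iv)$\Rightarrow$(iii) and (ii)$\Rightarrow$(i) are clear, and (v)$\Rightarrow$(ii) is Lemma~\ref{l:psi}. It remains to deduce (v) from (i) or (iii). In either case Lemma~\ref{l:inter} gives an intertwiner $\Theta$, whose phase $\tau$ is any representative of $\sigma$ that we choose.

Under (H1), choose $\tau$ with $N+\mu_2\le\Re\tau<N+\mu_2+1$, and put $n=M+N+1$. Propositions~\ref{p:fwd} and \ref{p:bwd} give global semi-conjugacies $\phi$ and $\phi'$ of phases $\tau$ and $n-\tau$. By \eqref{e:sum} they form a shift equivalence of lag $n$, and $n$ depends only on $f_1$.

Under (H2) or (H3), Proposition~\ref{p:bwd} gives $\phi'$, of phase $n-\tau$. Then $\phi'\circ\Psi_2$ is an intertwiner from $f_2$ to $f_1$. These hypotheses are symmetric, so the same proposition gives $\phi:B_1\to B_2$, of phase $n'-n+\tau$, for some $n'\ge0$. Again \eqref{e:sum} gives (v).

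Let now $\psi$ be any map as in (i), so that $\Theta=\Psi_2\circ\wt\psi$. The relation $\phi'\circ\Theta=\Psi_1\circ T^n$, together with \eqref{e:psi} for $\phi'$, gives
\[ \Psi_1\big(\wt\psi_{\phi'}(\wt\psi(w))-k\big)=\Psi_1(w+n-k)\qquad(k\ge0). \]
So $\wt\psi_{\phi'}\circ\wt\psi=T^n$. By Lemma~\ref{l:psi}, $\wt\psi_{\phi'}$ is a biholomorphism. Hence so are $\wt\psi$ and $\psi$.

Lastly, let $\phi$ be a local semi-conjugacy of phase $\tau$. By (iv) there is a global one of phase $\tau+m$, with $m\in\Z$. After composing it with an iterate of $f_2$ we may assume $m\ge0$. It then has the same phase as $f_2^m\circ\phi$, so it extends this map. \qed

\subsection{Proof of Complement~\ref{c:proper}}

(a) By Proposition~\ref{p:tame} and Theorem~\ref{t:main}, there is $n$ such that each $f_2$ under consideration has a shift equivalence $(\phi,\phi')$ of lag $n$ with $f_1$. Since $\phi'\circ\phi=f_1^n$ is proper, $\phi$ is proper and onto, and then $\phi'$ is proper. The relation $f_2\circ\phi=\phi\circ f_1$ shows that $f_2$ is proper of degree $d$.

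Over the complement of the critical values of $f_1^n$, the map $\phi'$ is an intermediate covering of the finite covering $f_1^n$. So there are only finitely many possibilities for the partition of $B_1$ into fibers of $\phi$. If $\phi:B_1\to B_2$ and $\hat\phi:B_1\to\hat B_2$ have the same fibers, then $\hat\phi=\chi\circ\phi$ for a biholomorphism $\chi$, and $\chi$ conjugates $f_2$ to $\hat f_2$.

(b) Among the global semi-conjugacies $\phi:B_1\to B_2$ that are members of a shift equivalence, take one of least degree. Suppose this degree is at least $2$, and let $s,s'$ be distinct germs of sections of $\phi$ at one point. As $f_1^n=\phi'\circ\phi$ for some $n$, there is a least $j\ge1$ with $f_1^j\circ s=f_1^j\circ s'$. The distinct germs $f_1^{j-1}\circ s$ and $f_1^{j-1}\circ s'$ have the same composition with $f_1$, and also with $\phi$. Hence two distinct branches of $f_1^{-1}$ have the same composition with $\phi$.

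Having the same composition with $\phi$ is an equivalence relation on the branches, invariant under monodromy. By primitivity, all branches are equivalent. So $\phi=\phi_1\circ f_1$, where $\phi_1$ is a global semi-conjugacy of smaller degree. By \eqref{e:sum}, $(\phi_1,f_1\circ\phi')$ is a shift equivalence. This is a contradiction, so $\phi$ is a conjugacy. Conversely, a conjugacy satisfies (iv), hence (i). \qed

\section{Examples without a global semi-conjugacy}\label{s:ex}

We prove Theorem~\ref{t:ex}. The maps $f_k$ will be induced by $T$ on different quotients of the upper half-plane $\Hh$. We use Poincaré's theorem in the following form \cite{VS}: a convex hyperbolic polygon with a locally finite family of sides, all of whose angles are right, is a strict fundamental domain for the discrete group generated by the reflections in its sides. For a reflection group $W$, we write $W^+$ for its orientation preserving subgroup.

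\subsection{A tiling and a family of polygons}

Let $\Pi$ be the part of $\Hh$ outside the closed disks of radius $1/\sqrt2$ centered at the points $j+\frac12$, $j\in\Z$. It is a right-angled polygon with vertices $p_j=j+i/2$ and sides $e_j=[p_j,p_{j+1}]$. Let $W$ be its reflection group. The edges of the associated tiling form a tree, since a cycle would enclose a tile and tiles are unbounded.

Let $h:\Pi\to\Hh$ be a conformal map fixing $\infty$. It conjugates $T$ to a positive translation, so we can normalize it by $h\circ T=h+1$ and $h(p_j)=j$. By reflection it extends to a map $h:\Hh\to\C$, which identifies $\Hh/W^+$ with $\C$. Its critical points are the vertices of the tiling. They are simple, and $h$ is integer valued at them. Along a path of edges, the real function $h$ changes its direction of variation at a vertex if the path goes straight, and keeps it if the path turns by a right angle.

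Fix $k\ge1$ and put $\lambda=2k+1$. Define a continuous function $\omega_k:\R\to\R$ by
\[
\omega_k(t)=\begin{cases}|t|&\text{if }t\ge-k,\\ t+2k&\text{if }-\lambda\le t\le-k,\end{cases}
\qquad\omega_k(t-\lambda)=\omega_k(t)-1\quad\text{if }t\le0 .
\]
Read from right to left, $\omega_k$ descends to $0$, and then alternately rises by $k$ and falls by $k+1$. We call its local extrema \emph{turning points}.

Let $\gamma_k:\R\to\Hh$ be the edge path with $h\circ\gamma_k=\omega_k$ which follows $\partial\Pi$ for $t\ge0$, goes straight at the turning points, and turns left (for increasing $t$) at all other integer times. It is a path without backtracking in a tree, so it is a properly embedded line. The domain $\Omega_k$ on its left contains $\Pi$. Its angles are right or flat, so it is a convex right-angled polygon. Let $W_k\subset W$ be its reflection group.

At $t=0$ the path crosses the geodesic containing $e_{-1}$. This geodesic lies in the tree, so the path meets it only once. Hence $\gamma_k((-\infty,0))$ stays in the disk centered at $-\frac12$, and outside a fixed bounded set $\Omega_k$ does not depend on $k$. By convexity, $\Omega_k$ is a Jordan domain in $\Ch$, bounded by $\gamma_k$ and an interval $[-\infty,\xi_k]$ of $\R\cup\{\infty\}$.

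\begin{lemma}\label{l:W}
$TW_kT^{-1}\subset W_k$.
\end{lemma}
\begin{proof}
It suffices to show that every edge of $T\gamma_k$ is the image of an edge of $\gamma_k$ under an element of $W_k$. Let $W_0\subset W_k$ be generated by the reflections in the sides $e_j$, $j\ge0$. For $j\ge1$, the four edges at $p_j$ are images of $e_{j-1}$ and $e_j$ under $W_0$. On $(-\lambda,+\infty)$ we have $h\circ T\gamma_k=\omega_k+1>0$. Following the path backwards from $\partial\Pi$, we see that each edge of $T\gamma_k([-\lambda,+\infty))$ is of the form $g(e_j)$ with $g\in W_0$ and $j\ge0$.

In particular $T\gamma_k([-\lambda,1-\lambda])=g(e_0)$ for some $g\in W_0$. Composing with the reflection in $e_0$ if needed, we take $g$ orientation preserving. Then $T\gamma_k(t-\lambda)=g(\gamma_k(t))$ for $t\in[0,1]$. Since $\omega_k(t-\lambda)+1=\omega_k(t)$ for $t\le1$, these two paths turn left or go straight at the same times. So they agree for all $t\le1$.
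\end{proof}

\subsection{The maps $f_k$}

Let $\Psi_k:\Omega_k\to\Hh$ be a conformal map with $\Psi_k(\infty)=0$ and $\Psi_k(\xi_k)=\infty$. It sends $\gamma_k$ increasingly onto $I=(-\infty,0)$. By reflection it extends to a map $\Psi_k:\Hh\to B=\C\setminus[0,+\infty)$, which identifies $\Hh/W_k^+$ with $B$. By Lemma~\ref{l:W} and the inclusion $W_k\subset W$, the relations
\[ f_k\circ\Psi_k=\Psi_k\circ T,\qquad\Phi_k\circ\Psi_k=h \]
define holomorphic maps $f_k:B\to B$ and $\Phi_k:B\to\C$. Both commute with complex conjugation, and $\Phi_k\circ f_k=\Phi_k+1$.

\begin{proof}[Proof of Theorem~\ref{t:ex}, parts (a) and (b)]
Up to the isomorphism induced by $T$, the map $f_k$ is the projection $\Hh/TW_k^+T^{-1}\to\Hh/W_k^+$. Point stabilizers in $W_k^+$ have order at most $2$. So every point of $B$ has a disk neighborhood such that each component of its preimage is relatively compact in $B$ and is mapped onto it with degree $1$ or $2$. The critical values are among the images of the corners of $\Omega_k$. These form a closed discrete subset of $B$, on which $\Phi_k$ is integer valued.

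Near $\infty$, the map $T$ preserves $\Omega_k$ and its boundary. By Schwarz reflection, $f_k$ extends to a real univalent map near $0$. It fixes $0$, and $f_k(x)>x$ for small real $x\ne0$, so $0$ is parabolic with multiplier $1$. The orbits starting in $I$ close to $0$ tend to $0$. By the theorems of Montel and Hurwitz, so do all orbits in $B$. As $B$ is connected and dense, there is only one attracting axis, that is, $r=1$.

No extension of $f_k$ sends a point $x\in\partial B$ into $B$. Otherwise a small half-disk of $B$ at $x$ would lie in one of the relatively compact components above. So $B$ is the immediate basin of every extension.

The map $\Phi_k$ has a section $\iota_k$ on $\C\setminus(-\infty,0]$, obtained by reflection from $\Psi_k\circ(h|_\Pi)^{-1}$, and $\iota_k\circ T=f_k\circ\iota_k$. The composition of $\iota_k$ with a Fatou coordinate commutes with $T$ and is injective by (F1). It thus extends to an injective entire function, which must be a translation. So $\Phi_k$ is a Fatou coordinate, and the critical values lie in one grand orbit. This proves (a).

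The domains $\Omega_k$ and $\Omega_l$ coincide near $\infty$. So $\Psi_l\circ(\Psi_k|_{\Omega_k})^{-1}$ extends by reflection to a real increasing univalent map near $0$. It conjugates $f_k$ to $f_l$ and preserves $B$. With Theorem~\ref{t:CL}, this proves (b).
\end{proof}

\subsection{Absence of semi-conjugacies}

\begin{proof}[Proof of Theorem~\ref{t:ex}, part (c)]
We have $\Phi_k(\Psi_k(\gamma_k(t)))=\omega_k(t)$. At a corner of $\Omega_k$ both $h$ and $\Psi_k$ have local degree $2$. At a vertex where $\gamma_k$ goes straight, only $h$ does. So the critical points of $\Phi_k$ on $I$ correspond exactly to the turning points of $\omega_k$.

Suppose that $\phi$ is a global semi-conjugacy from $f_k$ to $f_l$, of phase $\tau$. The map $\Phi_k$ is the projection $\Hh/W_k^+\to\Hh/W^+$, so it is a covering over $\C\setminus\Z$. By Lemma~\ref{l:factor}, the image of $\phi$ contains every point at which $\Phi_l\notin\Z+\tau$. By the chain rule, $\Phi_l$ is not critical at such a point. As $0$ is a critical value of $\Phi_l$, we get $\tau\in\Z$.

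By Lemma~\ref{l:phase}, $\phi$ is then real on a subinterval of $I$. So it commutes with complex conjugation, and $\phi(I)\subset I$. In the parametrizations $\Psi_k\circ\gamma_k$ and $\Psi_l\circ\gamma_l$ of $I$, it becomes a continuous map $u:\R\to\R$ with
\[ \omega_l\circ u=\omega_k+\tau,\qquad u(t)=t+\tau\ \text{ for large }t . \]
As $t\to-\infty$ we have $\omega_k(t)\to-\infty$, hence $u(t)\to-\infty$. By the chain rule, if $u(t)$ is a turning point of $\omega_l$, then $t$ is a turning point of $\omega_k$.

Suppose $k>l$. Far to the left, take an interval of length $k+1$ on which $\omega_k$ is monotone. The image of its interior under $u$ is an interval of $(-\infty,0)$ containing no turning point of $\omega_l$. There $\omega_l$ varies by at most $l+1<k+1$, a contradiction.

Suppose $k<l$. By the intermediate value theorem there are $t'<t$ with $u(t)=0$ and $u(t')=-l$. Then $\omega_k(t')-\omega_k(t)=\omega_l(-l)-\omega_l(0)=l$. But $\omega_k(t')-\omega_k(t)\le k$ whenever $t'<t$, again a contradiction.
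\end{proof}

\end{document}
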